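# The Largest Trans-Planckian Effect Compatible with Real Frequencies in a Bouncing Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly a real modified dispersion relation can change the spectrum of a scalar field in an asymptotically flat bouncing Universe, without assuming adiabatic evolution. For all dispersion relations with bounded group velocity and with phase velocity bounded away from zero and infinity, the root-mean-square Bogoliubov coefficient of a band of modes is at most of order $(H_{\max}/k_C)^{1/(m+2)}$. Here $k_C$ is the cutoff, $H_{\max}$ is the peak Hubble rate, and $m$ is the highest order of a zero of $\dot H$. A strictly increasing dispersion relation attains this bound, so the optimal exponent for a generic bounce is $1/3$. An effect that survives the limit $H_{\max}/k_C\to0$ then requires a group velocity of order $(k_C/H_{\max})^{1/3}$, up to a logarithm. We give an example which reaches this threshold while satisfying the usual WKB conditions. If the background has an exact de Sitter stage, an increasing dispersion relation already changes the amplitude and the spectral index by finite amounts. We also obtain the optimal bound on the energy density of the created quanta.

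## I. Introduction

Cosmological fluctuations may spend part of their history at wavelengths below the Planck length. Their sensitivity to the physics at those scales is commonly tested by modifying the dispersion relation above a cutoff $k_C$ [1], a method borrowed from black hole physics [2]. A bouncing Universe is a clean setting for this test, because the modes can start in the ordinary vacuum, cross the cutoff during the contraction, and return.

Brandenberger, Jorás and Martin [3] used this setting to argue that the spectrum can change while the frequency stays real. They took the scale factor

$$a(\eta)=\ell_0-\frac{\ell_0-\ell_b}{1+(\eta/\eta_0)^2}\tag{1}$$

and the subluminal Corley–Jacobson relation. Their example has three limitations. It rests on matching approximate solutions, with no error estimate. The frequency is real only for the modes they retain. Finally, the mechanism requires $a''/a$ to dominate the mode equation, so on a fixed band of these modes it switches off as $H_{\max}/k_C\to0$.

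The accepted general criterion is that the spectrum is robust unless the WKB conditions fail [4]. These conditions were recently refined in Ref. [5]. For smooth power-law corrections in inflation, the leading effect is a power of $H/k_C$ set by the first nonlinear term [6]. Particular relations have also been studied in inflation, in bounces and in analogue systems [7]. The general bounds of Visser and of Boonserm and Visser [8] apply to arbitrary dispersion relations. Under a bound on the group velocity alone, however, they do not decrease with $H/k_C$. To our knowledge, the largest effect that real frequencies allow has not been determined.

In this article we determine it. Let $\beta$ be the Bogoliubov coefficient and let brackets denote an average over a band of modes. We prove that

$$\sup\,\langle|\beta|^2\rangle^{1/2}\asymp\left(H_{\max}/k_C\right)^{1/(m+2)},\tag{2}$$

where $\asymp$ means bounded above and below up to constants. The supremum runs over all dispersion relations obeying fixed bounds on the phase and group velocities, including those tuned to the background. For the model (1) the exponent is $1/3$. We also find, up to a logarithm, the group velocity at which the effect becomes independent of $H_{\max}/k_C$. Our examples have real frequency at every wavenumber, and the term $a''/a$ plays no role in them.

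Several ingredients are borrowed. The examples use parametric resonance of the von Neumann–Wigner type [9], which is known in cosmology for oscillating backgrounds and sound speeds [10]. The exponent $1/3$ is that of oscillatory integral operators with fold singularities [11]. We need a version for a rough phase that depends on the unknown dispersion relation, and we prove it directly. The dyadic decomposition used for large group velocities follows an idea of Christ and Kiselev [12].

The energy of the created quanta can invalidate a test-field calculation [13]. This question was left open for the bounce in Ref. [3]. Our estimates hold at all times, and so they also bound this energy.

Section II sets out the assumptions and proves the upper bounds. Section III constructs the dispersion relation that attains them, and treats the model (1), a de Sitter stage and the energy density. Section IV discusses the scope of the results.

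## II. Method and General Bounds

Consider a massless, minimally coupled test field $\Phi=\mu/a$ on a spatially flat background. We write $a=\ell_bA(\tau)$ with $\tau=\eta/\eta_0$, and $\omega=k\,c(k/k_C)$ for the dispersion relation. Here $k=n/a$ is the physical wavenumber and $c$ is the phase velocity. Define

$$\lambda=k_C\ell_b\eta_0,\qquad \nu=\frac{n}{k_C\ell_b},\qquad E=\frac{A'}{A^2}=\ell_b\eta_0H,$$

where a prime denotes $d/d\tau$. For a fixed shape $A$, the parameter $\lambda$ is proportional to $k_C/H_{\max}$. The mode equation is

$$\mu''+(\Omega^2-U)\mu=0,\qquad \Omega=\lambda\nu\,c(\nu/A),\qquad U=A''/A.\tag{3}$$

We make two assumptions on the background.

**(A1)** $A$ is smooth, $A(0)=1$, $A''(0)>0$, and $A'$ has the sign of $\tau$. Moreover $A''$ is integrable, and $A\to A_\infty<\infty$ as $\tau\to\pm\infty$.

**(A2)** On each branch, $\tau<0$ and $\tau>0$, take $s=\ln A$ as coordinate and put $h(s)=1/|E|$. The derivatives $h_s$ and $h_{ss}$ have finitely many zeros, and those of $h_s$ have finite order.

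Any rational $A$ obeying (A1) also obeys (A2). The zeros of $h_s$ are those of $\dot H$, with the same orders. We call the largest order $m$ and put

$$\delta=\lambda^{-1/(m+2)}.$$

The function $h$ diverges at both ends of the bounded interval $0<s<\ln A_\infty$. It therefore has a minimum, so $m\ge1$. Near each end $h_s$ is monotone and unbounded. Hence, if $Z$ is the set of zeros of $h_s$ on the branch,

$$|h_s(s)|\ge C^{-1}\operatorname{dist}(s,Z)^m.\tag{4}$$

Fix a band of modes, that is, a compact interval $Y$ of values of $y=\ln\nu$. Brackets denote the average over $Y$. These modes explore a bounded interval $X$ of values of $x=\ln(k/k_C)=y-s$. On $X$ we assume only that $c$ is absolutely continuous, that $c_0\le c\le1/c_0$ for a fixed $c_0\in(0,1)$, and that

$$g=\frac12\frac{d\ln c}{dx}=\frac12\left(\frac{v_g}{c}-1\right),\qquad G^2=\int_X g^2\,dx<\infty,\tag{5}$$

where $v_g=d\omega/dk$ is the group velocity. The function $c$ may depend on $\lambda$ in any way. The class includes the Unruh and superluminal Corley–Jacobson relations. It also includes the relation of Ref. [3], on any band that stays away from the zero of its frequency. Throughout this section, $C$ denotes constants that depend only on $A$, $Y$ and $c_0$.

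With $\theta=\int_0^\tau\Omega$, define $\alpha$ and $\beta$ by

$$\mu=\frac{\alpha e^{-i\theta}+\beta e^{i\theta}}{\sqrt{2\Omega}},\qquad \mu'=-i\sqrt{\frac\Omega2}\left(\alpha e^{-i\theta}-\beta e^{i\theta}\right).$$

Equation (3) is then equivalent to $(\alpha,\beta)^{T}{}'=(N+N_U)(\alpha,\beta)^T$, with

$$N=q\begin{pmatrix}0&e^{2i\theta}\\e^{-2i\theta}&0\end{pmatrix},\qquad N_U=\frac{iU}{2\Omega}\begin{pmatrix}1&e^{2i\theta}\\-e^{-2i\theta}&-1\end{pmatrix},\tag{6}$$

and $q=\Omega'/2\Omega=-g(y-s)\,s'$. Note that

$$\int\|N\|\,d\tau\le CG,\qquad\int\|N_U\|\,d\tau\le C/\lambda.$$

The initial vacuum is $(\alpha,\beta)=(1,0)$ at $\tau=-\infty$. For a mode that ends where $c=1$, the final spectrum relative to the vacuum spectrum is

$$P/P_{\rm vac}=1+2|\beta|^2+2|\alpha\beta|\cos(2\lambda\nu\tau+\text{const}).\tag{7}$$

The linear dispersion relation gives $\beta=O(1/\lambda)$, so anything larger is due to the modification.

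We now prove the following. **For every such dispersion relation, every $\lambda\ge2$ and every time $\tau\le+\infty$,**

$$\langle|\beta|^2\rangle^{1/2}\le Ce^{CG}\left(G\delta+\lambda^{-1}\right),\tag{8}$$

$$\big\langle\min(1,|\beta|^2)\big\rangle\le C(\ln\lambda)^3\left(G^2\delta^2+\lambda^{-2}\right).\tag{9}$$

The first bound is the relevant one for bounded $G$. The second remains useful when $G$ grows with $\lambda$.

We shall use the first-derivative test of van der Corput [14]. If $\Psi'$ is monotone on an interval and $|\Psi'|\ge D$ there, then

$$\left|\int Fe^{i\Psi}\right|\le\frac2D\left(\sup|F|+\int|F'|\right).\tag{10}$$

**The linear estimate.** On one branch, regard $\theta$ as a function of $y$ and $s$. Then

$$\partial_s\theta=\pm\lambda\,w(y-s)\,h(s),$$

where $w=\omega/k_C$ is bounded below on $X$ by a constant $w_0>0$. For an interval $J$ of values of $s$, define

$$(T_J\psi)(y)=\int_X\mathbf 1_J(y-x)\,\psi(x)\,e^{-2i\theta(y,\,y-x)}\,dx.$$

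We claim that, uniformly in $J$ and in the dispersion relation,

$$\|T_J\|_{L^2(X)\to L^2(Y)}\le C\delta.\tag{11}$$

Suppose first that on $J$ the function $h_s$ is monotone, has one sign, and satisfies $\lambda w_0|h_s|\ge D$. The kernel $K(x,x')$ of $T_J^*T_J$ is the integral of $e^{\pm i\Psi(y)}$ over the interval $Y\cap(J+x)\cap(J+x')$, where

$$\Psi(y)=2\lambda\int_x^{x'}w(z)\,h(y-z)\,dz.$$

Derivatives with respect to $y$ act only on $h$, so no smoothness of $w$ is needed. Since $y-z\in J$ throughout the integral, $\Psi_y$ is monotone and $|\Psi_y|\ge2D|x-x'|$. Equation (10) gives

$$|K(x,x')|\le\min\left(|J|,\frac1{D|x-x'|}\right),$$

and $K$ vanishes for $|x-x'|>|J|$. By Schur's test, $\|T_J\|^2\le\sup_x\int|K|\,dx'$. Therefore

$$\|T_J\|^2\le\frac2D\left[1+\ln_+\!\big(D|J|^2\big)\right],\tag{12}$$

where $\ln_+=\max(\ln,0)$.

Now let $J$ be arbitrary. The part of $J$ within distance $\delta$ of $Z$ has measure at most $C\delta$, so by Young's inequality it contributes at most $C\delta$ to the norm. Divide the rest into the shells

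$$2^j\delta\le\operatorname{dist}(s,Z)<2^{j+1}\delta,\qquad j\ge0,$$

and cut these at the zeros of $h_{ss}$. Each shell consists of a bounded number of intervals of length at most $2^{j+1}\delta$. By (4) and $\lambda\delta^m=\delta^{-2}$, we may apply (12) to them with $D=2^{jm}\delta^{-2}/C$. The $j$th shell thus contributes at most $C\delta\,2^{-jm/2}(1+j)^{1/2}$. The sum over $j$ converges because $m\ge1$, which proves (11).

**Proof of (8).** Let $M_i'=N_iM_i$ with $M_i(-\infty)=I$ and $\int\|N_i\|\le V$, for $i=1,2$. Put $R=\int_{-\infty}^\tau(N_1-N_2)$. Integrating the identity $(M_2^{-1}M_1)'=M_2^{-1}R'M_1$ by parts gives

$$\|M_1-M_2\|(\tau)\le e^{3V}\left[\|R(\tau)\|+\int_{-\infty}^\tau\big(\|N_1\|+\|N_2\|\big)\|R\|\right].\tag{13}$$

Dropping $N_U$ changes $\beta$ by at most $Ce^{CG}/\lambda$. We then use (13) with $N_1=N$ and $N_2=0$. In this case $\|R\|=|B|$, where

$$B(y,\tau)=\int_{-\infty}^\tau q\,e^{-2i\theta}$$

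is the Born amplitude. It is a sum of at most two terms $\pm T_Jg$, one for each branch. Hence (11) gives $\langle|B|^2\rangle\le CG^2\delta^2$ at every time. By the Cauchy–Schwarz inequality,

$$\left(\int|q||B|\,d\tau\right)^2\le2G^2\int|B|^2\,|s'|\,d\tau.$$

Since $\int|s'|\,d\tau=2\ln A_\infty$, the band average of the right-hand side is at most $CG^4\delta^2$. Inserting these two estimates in (13) proves (8).

**Proof of (9).** We may assume $G\delta\le1$, since otherwise the claim is trivial. Let $L$ be the smallest integer with $2^L\ge\lambda^2(1+\|g\|_1)^2$. Then $L\le C\ln\lambda$.

Divide $X$ into $2^L$ intervals on which $\int|g|$ has the same value $v$. This value satisfies $2^Lv^2\le\lambda^{-2}$. Merging neighbors repeatedly produces a binary tree whose level $j$ has $2^j$ intervals, for $0\le j\le L$.

Ignore $N_U$ for the moment. For a given mode and branch, each interval $\mathcal I$ of the tree corresponds to a possibly empty interval of times earlier than $\tau$. Denote the propagator and the Born amplitude of that time interval by

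$$M_{\mathcal I}=\begin{pmatrix}\alpha_{\mathcal I}&\bar\beta_{\mathcal I}\\\beta_{\mathcal I}&\bar\alpha_{\mathcal I}\end{pmatrix},\qquad B_{\mathcal I}=\pm T_J(g\mathbf 1_{\mathcal I}).$$

Define

$$\sigma=\lambda^{-1}+\Big(\sum|B_{\mathcal I}|^2\Big)^{1/2},$$

where the sum covers all levels and both branches. The intervals of one level are disjoint, so (11) gives

$$\langle\sigma^2\rangle\le C\left(LG^2\delta^2+\lambda^{-2}\right).\tag{14}$$

Consider a mode with $(L+1)\sigma\le1/10$. On one branch, with sums over level $j$, put

$$e_j=\sum|\alpha_{\mathcal I}-1|,\qquad f_j=\sum|\beta_{\mathcal I}-B_{\mathcal I}|,\qquad b_j^2=\sum|\beta_{\mathcal I}|^2.$$

Then $b_j\le\sigma+f_j$. At the finest level, the Dyson series gives $e_L\le2^Lv^2\le\sigma^2$ and $f_L\le2^Lv^3\le\sigma^3$.

Two successive intervals combine according to $\alpha=\alpha_2\alpha_1+\bar\beta_2\beta_1$ and $\beta=\beta_2\alpha_1+\bar\alpha_2\beta_1$, while their Born amplitudes add. It follows that

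$$e_{j-1}\le e_j+e_j^2+b_j^2,\qquad f_{j-1}\le f_j+b_je_j.\tag{15}$$

We claim that

$$e_{L-i}\le5(i+1)\sigma^2,\qquad f_{L-i}\le5(i+1)^2\sigma^3.$$

These inequalities hold for $i=0$. If they hold for some $i$, then $b_{L-i}\le2\sigma$ and $e_{L-i}^2\le\sigma^2/4$, and (15) gives them for $i+1$. Therefore $|\beta_{\mathcal I}|\le2\sigma$ on every interval of the tree.

Any initial segment of a branch is a union of at most $L$ tree intervals and part of one finest interval. Since $\|M_{\mathcal I}\|\le e^{|\beta_{\mathcal I}|}$, the propagators over all such segments are uniformly bounded, as are their inverses. Restoring $N_U$ therefore costs only $C/\lambda$. Combining the two branches gives $|\beta|\le C\sigma$.

Every other mode satisfies $1\le100(L+1)^2\sigma^2$. Thus $\min(1,|\beta|^2)\le CL^2\sigma^2$ for all modes, and (14) proves (9).

## III. A Specific Example

The bounds are attained by adding a ripple to the linear relation,

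$$\omega^2=k^2+\gamma H_*\,k\,\chi(k/k_C)\sin(2k/H_*).\tag{16}$$

Here $H_*>0$ and $\gamma>0$ are constants, and $\chi$ is a smooth function with compact support in $(0,\infty)$ and $0\le\chi\le1$. We keep $\chi$ and $E_*=\ell_b\eta_0H_*$ fixed as $\lambda\to\infty$. Constants may now depend on both. For $\gamma\ll\lambda$,

$$c=1+O(\gamma/\lambda),\qquad v_g=1+\gamma\chi\cos(2k/H_*)+O\!\left(\frac{\gamma+\gamma^2}\lambda\right),\qquad G\le C\gamma.\tag{17}$$

The frequency is thus real and positive for every $k>0$. For fixed $\gamma<1$ and large $\lambda$ it is strictly increasing.

We consider a compact range of modes for which $\nu/A_\infty$ lies outside the support of $\chi$. These modes begin and end in the linear regime. We may then expand $\mu$ in the free waves $e^{\mp i\lambda\nu\tau}$ without changing the final $|\beta|$. Define

$$\varphi_0=\frac1{E_*A},\qquad\varphi_\pm=\tau\pm\varphi_0,\qquad F=\frac\gamma4E_*A\,\chi(\nu/A).$$

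The function $F$ has compact support in $\tau$, and $\Omega^2=\lambda^2\nu^2+4\lambda\nu F\sin(2\lambda\nu\varphi_0)$. Apart from the $U$ term, whose integrated norm is $O(1/\lambda)$, the evolution matrix is

$$\tilde N=2iF\sin(2\lambda\nu\varphi_0)\begin{pmatrix}-1&-e^{2i\lambda\nu\tau}\\e^{-2i\lambda\nu\tau}&1\end{pmatrix}.\tag{18}$$

Its entries are sums of terms $\pm Fe^{\pm2i\lambda\nu\varphi}$, where $\varphi$ is one of $\varphi_0$, $\varphi_+$, $\varphi_-$. The derivatives of these phases are

$$\varphi_0'=-E/E_*,\qquad\varphi_\pm'=1\mp E/E_*.$$

A mode therefore resonates with the ripple whenever $|H|=H_*$, whatever its wavenumber. The resonance lasts longest where $\dot H$ vanishes.

**Control of the Born approximation.** Put $\xi=\gamma\delta$. We show that, for $\xi$ below a fixed small constant,

$$\beta=\tilde B+O(\xi^2+\lambda^{-1}),\qquad\tilde B=\int F\left(e^{-2i\lambda\nu\varphi_-}-e^{-2i\lambda\nu\varphi_+}\right)d\tau.\tag{19}$$

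This holds even when $\gamma$ is large.

The three phases have finitely many stationary points. Let $d(\tau)$ be the distance to the nearest one. By (A1) and (A2), each $\varphi'$ has finitely many intervals of monotonicity, and $|\varphi'|\ge d^{m+1}/C$ on compact sets.

Cut the time axis at the stationary points. On each bounded piece, let $R$ be the primitive of $\tilde N$ that vanishes at the midpoint. On the two unbounded pieces, let $R$ be the primitive that vanishes at infinity. Using (10) where $d\ge\delta$, and the trivial estimate where $d<\delta$, we find

$$\|R\|\le C\gamma\min\left(\delta,\frac1{\lambda d^{m+1}}\right).$$

Consequently $\sup\|R\|\le C\xi$ and $\int\|\tilde N\|\|R\|\le C\xi^2$.

Write the propagator as $M=(I+R)W$. Inside each piece $W'=(I+R)^{-1}\tilde NRW$, so $W$ changes by a factor $I+O(\xi^2)$. At a cut, let $R_-$ and $R_+$ be the left and right limits of $R$. There $W$ is multiplied by

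$$(I+R_+)^{-1}(I+R_-)=I+R_--R_++O(\xi^2).$$

The differences $R_--R_+$ add up to $\int\tilde N$. Hence $M(\infty)=I+\int\tilde N+O(\xi^2)$. Since $M$ stays bounded, the $U$ term adds $O(1/\lambda)$. This proves (19).

**Optimality in any bounce.** Let $\tau_*$ be a zero of $E'$ of order $m$. Set $E_*=|E(\tau_*)|$ and $A_*=A(\tau_*)$. Choose a mode $\nu_0$ inside the band, and let $\chi$ be a narrow bump around $\nu_0/A_*$. The bump lies above the cutoff whenever $\nu_0>A_*$.

For $\nu$ in a small sub-band around $\nu_0$, the function $F$ is supported where $A$ is close to $A_*$. The only stationary points contributing to $\tilde B$ are then $\tau_*$ and, possibly, the point on the other branch where $A=A_*$.

Near $\tau_*$ the resonant phase is $\varphi(\tau_*)+b(\tau-\tau_*)^{m+2}+\dots$, with $b\neq0$. By the method of stationary phase [14], the contribution of this point is

$$\pm F(\tau_*)\,e^{-2i\lambda\nu\varphi(\tau_*)}(2\lambda\nu)^{-1/(m+2)}\int e^{-ibz^{m+2}}dz+O(\gamma\delta^2).$$

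The integral over $z$ is nonzero. The other point contributes either $o(\gamma\delta)$ or a term of the same form.

The two stationary values differ, because $\varphi_+>0$ during the expansion and $\varphi_-<0$ during the contraction. By the Riemann–Lebesgue lemma, the cross term in the average of $|\tilde B|^2$ over the sub-band is therefore $o(\xi^2)$. This average is thus at least $\xi^2/C$ for large $\lambda$.

Combining this with (19), we obtain the converse of (8) and (9). **There is a constant $\xi_0>0$ such that, for all large $\lambda$ and all $\gamma$ with $\lambda^{-1/2}\le\gamma\le\xi_0/\delta$, the final state satisfies**

$$\big\langle\min(1,|\beta|^2)\big\rangle\ge C^{-1}\gamma^2\delta^2,\qquad\text{while}\quad G\le C\gamma.\tag{20}$$

For fixed $\gamma<1$, Eqs. (8) and (20) prove (2), with a strictly increasing dispersion relation attaining the bound. For $\gamma=\xi_0/\delta$, the effect does not tend to zero. Conversely, by (9), any effect that stays finite on a fixed fraction of the band requires

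$$G\ge C^{-1}\lambda^{1/(m+2)}(\ln\lambda)^{-3/2}.\tag{21}$$

This threshold is therefore optimal up to the logarithm.

**The bounce of Eq. (1).** With $p=\ell_0/\ell_b>1$, we have

$$A=\frac{1+p\tau^2}{1+\tau^2},\qquad E=\frac{2(p-1)\tau}{(1+p\tau^2)^2}.$$

The only zeros of $E'$ are $\pm\tau_*$, where $\tau_*=(3p)^{-1/2}$. At $\tau_*$,

$$E_*=\frac{3\sqrt3\,(p-1)}{8\sqrt p},\qquad A_*=\frac{4p}{3p+1},\qquad E''=-\frac{9p}2E_*.$$

Thus $m=1$ and $H_*=H_{\max}$.

Take any $\chi$ supported above the cutoff, and consider modes with $A_*<\nu\le p$. They start and end below the cutoff and are above it at $\pm\tau_*$. Time symmetry gives $\tilde B=2i\int F\sin(2\lambda\nu\varphi_+)\,d\tau$. Near $\tau_*$,

$$\varphi_+=\varphi_*+\tfrac{3p}4(\tau-\tau_*)^3+\dots,\qquad\varphi_*=\tau_*+\frac1{E_*A_*}.$$

The stationary-phase integral is an Airy integral, and

$$\tilde B=4\pi i\,{\rm Ai}(0)\,F(\tau_*)\left(\frac{9p\lambda\nu}2\right)^{-1/3}\sin(2\lambda\nu\varphi_*)+O(\gamma\lambda^{-2/3}).$$

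Let $k_*=n/a(\tau_*)$, so that $k_*/H_{\max}=\lambda\nu/(E_*A_*)$. Equation (19) becomes

$$|\beta|=K_p\,\gamma\,\chi\!\left(\frac{k_*}{k_C}\right)\left(\frac{H_{\max}}{k_*}\right)^{1/3}|\sin(2\lambda\nu\varphi_*)|+O\!\left(\frac{\gamma+\gamma^2}{\lambda^{2/3}}+\frac1\lambda\right),\tag{22}$$

with

$$K_p=\pi\,{\rm Ai}(0)\left[\frac{3(p-1)^2}{2(3p+1)^2}\right]^{1/3}.$$

For $\ell_0\gg\ell_b$, the coefficient $K_p$ approaches $0.61$.

Three points deserve comment. First, the sine in (22) is the interference between the contraction and the expansion. At leading order the two contributions cancel only for a discrete set of modes, and in the mean square they add.

Second, take $\gamma=\xi\lambda^{1/3}$ with $\xi$ small and fixed. The modulation in (7) then has amplitude of order $\xi$, and its mean is raised by an amount of order $\xi^2$, however large $k_C/H_{\max}$ is. The envelope and its slope are set by the free function $\chi$. At the same time, the phase velocity differs from unity by only $O(\lambda^{-2/3})$.

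Third, this happens while the WKB conditions hold. We have $\Omega\asymp\lambda$, $\Omega'=O(\gamma\lambda)$ and $\Omega''=O(\gamma\lambda^2)$. With $Q=3\Omega'^2/4\Omega^2-\Omega''/2\Omega$, it follows that

$$\frac{|\Omega'|}{\Omega^2}+\frac{|Q|}{\Omega^2}=O(\lambda^{-2/3}),\qquad\int^\tau\frac Q{2\Omega}=-\frac{\Omega'}{4\Omega^2}-\int^\tau\frac{\Omega'^2}{8\Omega^3}=O(\lambda^{-1/3}).$$

The same orders hold in cosmic time. The local conditions of Refs. [3,4] and the integrated condition of Ref. [5] are thus satisfied arbitrarily well, yet the spectrum changes by a finite amount. There is no conflict with rigorous WKB error bounds [15]. Those involve $\int|Q|/\Omega$, which is not small here.

**A de Sitter stage.** We now drop (A2). Suppose that $E=E_*$ during an interval of the expansion in which $A$ grows from $A_1$ to $A_2>2A_1$. Suppose also that $|E|=E_*$ at only finitely many other times. Keep $\gamma$ fixed.

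During this stage $\varphi_+$ equals a constant $\varphi_*$. Let $N_2$ vanish outside the stage, and inside it put

$$N_2=-F\begin{pmatrix}0&e^{2i\lambda\nu\varphi_*}\\e^{-2i\lambda\nu\varphi_*}&0\end{pmatrix}.$$

Every term of $\tilde N-N_2$ has a phase with only finitely many stationary points. Its primitive therefore tends uniformly to zero as $\lambda\to\infty$, as one sees by removing small neighborhoods of these points and integrating by parts. The matrices $N_2$ at different times commute, so (13) gives

$$|\beta|\to\sinh r,\qquad r=\int_{\rm stage}F\,d\tau=\frac\gamma4\int_{A_1}^{A_2}\chi(\nu/A)\,\frac{dA}A.$$

Choose $\chi$ supported above the cutoff and equal to one on $[2,A_2/A_1]$. For $2A_1\le\nu\le A_2$ we then have $r=(\gamma/4)\ln(\nu/\nu_*)$, where $\nu_*$ is a constant between $A_1$ and $2A_1$. The time-averaged spectrum tends to

$$\frac{\bar P}{P_{\rm vac}}=\cosh2r=\frac12\left[\left(\frac\nu{\nu_*}\right)^{\gamma/2}+\left(\frac\nu{\nu_*}\right)^{-\gamma/2}\right].\tag{23}$$

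The amplification grows without bound with the length of the stage, and the spectral index is shifted by $(\gamma/2)\tanh2r$. For $\gamma<1$ this is achieved by a strictly increasing dispersion relation. It is the case $m=\infty$ of (2).

**Energy of the created quanta.** Return to a bounce obeying (A1) and (A2), with $m=1$. The quanta in the band carry the energy density

$$\rho(\tau)=\frac{k_C^4}{2\pi^2A^4}\int_Y\nu^4c\,|\beta|^2\,dy.$$

For every dispersion relation with $G$ below a fixed bound, Eq. (8) gives

$$\sup_\tau\rho\le C\,k_C^4\,(H_{\max}/k_C)^{2/3}.\tag{24}$$

By (20), the relation (16) attains this order. If the modification has compact support in $k$, only a bounded band of modes is affected, and (24) covers all of them.

Let $M_{\rm Pl}$ be the Planck mass. The condition for $\rho$ to be negligible compared with $M_{\rm Pl}^2H_{\max}^2$ throughout this class is therefore

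$$k_C\ll M_{\rm Pl}^{3/5}H_{\max}^{2/5},\tag{25}$$

and the exponents cannot be improved. This is weaker than the condition $k_C\ll(M_{\rm Pl}H_{\max})^{1/2}$ that follows from occupation numbers of order one [13]. The stronger condition still applies to the examples above in which the effect stays finite as $\lambda\to\infty$.

## IV. Discussion

We have replaced a single approximate example by matching upper and lower bounds for a whole class of bounces and real dispersion relations. The largest effect is set by how closely the background approaches a constant Hubble rate. The exponent is $1/3$ at an ordinary maximum of $|H|$, it is $1/(m+2)$ at a flatter stationary point, and it vanishes for a de Sitter stage.

Under (A1) and (A2), a finite change on a band of modes requires either a phase velocity that leaves every fixed range or a group velocity obeying (21). It does not require a violation of the usual WKB conditions. Some assumption on the phase velocity is needed, since a zero of the frequency is known to produce occupation numbers of order one [16].

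The proofs also cover the radiation-dominated bounce $A=\sqrt{1+\tau^2}$ mentioned in Ref. [3], provided that $c=1$ below the cutoff. In that case $g(y-s)$ vanishes for $s>\ln\nu$, so only a bounded range of $s$ enters. The function $U$ is integrable, and $h=A^3/\sqrt{A^2-1}$ is convex in $s$ with a nondegenerate minimum. Hence $m=1$. The background energy density then redshifts like that of the quanta, so the comparison leading to (25) remains valid at late times. In an asymptotically flat model it refers only to the peak curvature.

The results have limits. The upper bounds concern averages over a band and do not exclude narrow spectral lines. The extremal ripple is tuned to the Hubble rate: it shows what real frequencies permit, and is not derived from a theory of quantum gravity. The logarithm in (21) may not be necessary. Finally, (24) bounds the energy of the quanta. We have not computed the vacuum polarization or solved the semiclassical Einstein equations.
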